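\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{criterion}{Degeneration Criterion}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{{\rm gp}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dlog}{\operatorname{dlog}}

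\begin{document}

\title{Logarithmic Hodge theory without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Illusie, Kato and Nakayama on the degeneration of the logarithmic Hodge to de Rham spectral sequence concerns proper, log smooth, exact morphisms in characteristic zero. We determine the bases over which exactness can be dropped. The spectral sequence degenerates for all proper log smooth morphisms, locally on the base, if and only if the base has logarithmic Tor-dimension at most one. In particular, degeneration can fail over every log point of rank at least two. It already fails for a log blowup of a nodal conic.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Our log schemes are fine, saturated and locally noetherian. They are defined over $\QQ$, except where we reduce modulo a prime. We write $\Omega^i_{X/Y}$ for the sheaf of relative log differential $i$-forms. Further conventions are collected in \S\ref{section:definitions}.

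A proper, log smooth morphism $f : X \to Y$ has a Hodge to de Rham spectral sequence
\begin{equation} \label{ss}
E_1^{ij} = R^jf_*\Omega^i_{X/Y} \;\Longrightarrow\; R^{i+j}f_*\Omega^\bullet_{X/Y}.
\end{equation}
For trivial log structures, Deligne \cite{D1} proved that it degenerates at $E_1$ and that its terms are locally free. This was extended to degenerating families by Steenbrink \cite{S}, Illusie \cite{I} and K.~Kato \cite{KK}. Illusie, Kato and Nakayama \cite[7.2]{IKN} proved it whenever $f$ is \emph{exact} and the stalks of the characteristic monoid $\ov{\M}_Y$ are free.

Exactness is automatic if these stalks have rank at most one. In higher rank it is a serious restriction: it is not even preserved by a log blowup of $X$. One can restore it by a log blowup of $Y$, and this does no harm when $Y$ is itself log smooth. Over other bases a log blowup may change coherent cohomology. For such bases, as far as we know, there has been neither a proof of degeneration without exactness nor a counterexample. Kajiwara and Nakayama \cite{KN} study non-exact morphisms, but in Betti cohomology. The more recent degeneration results of \cite{FFR} and \cite{FZ} weaken log smoothness, but they concern families which are saturated, hence exact, away from the log singular locus.

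We show that the answer depends on the base through a single Tor group. For a monoid $Q$, put $A_Q := \QQ[Q]$ and $S_Q := \Spec A_Q$. If $Q$ is sharp, we view $\QQ$ as the quotient of $A_Q$ by the ideal generated by $Q \setminus \{0\}$.

\medskip
\noindent {\bf Definition.} Let $y$ be a geometric point of a log scheme $Y$, with strictly local ring $\O_{Y,y}$. Put $Q := \ov{\M}_{Y,y}$ and choose a chart $Q \to \M_{Y,y}$ splitting the projection. We say that $Y$ has \emph{log Tor-dimension at most one at} $y$ iff
$$\Tor_2^{A_Q}(\O_{Y,y},\QQ) = 0.$$

\medskip
This does not depend on the chart (\S\ref{section:graded}). With $\Tor_1$ in place of $\Tor_2$ it is the usual criterion for log flatness over $\QQ$ (see \cite{G}, \cite{O}). We prove the following.

\begin{criterion}
For a log scheme $Y$ over $\QQ$, the following are equivalent:
\begin{enumerate}[label=D\arabic*., ref=D\arabic*]
\item \label{D1} $Y$ has log Tor-dimension at most one at every geometric point.
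\item \label{D2} For every strict \'etale $U \to Y$ and every proper, log smooth $f : X \to U$, the spectral sequence \eqref{ss} of $f$ degenerates at $E_1$.
\item \label{D3} For every such $f$ which is projective, the map $d : f_*\O_X \to f_*\Omega^1_{X/U}$ is zero.
\end{enumerate}
If these conditions hold and $f$ is as in \eqref{D2}, then, \'etale locally on $U$, there is a finite Kummer \'etale cover of $U$ such that the base change of $f$ to this cover has free Hodge sheaves $R^jf_*\Omega^i$.
\end{criterion}

No freeness is required of $\ov{\M}_Y$. Condition \eqref{D1} holds, for instance, for every Cartier divisor in a log regular scheme, and for every log scheme which is log smooth over the standard log point. It fails for log points of rank at least two, and it can fail when the underlying scheme is a smooth curve. These cases are discussed in \S\ref{section:examples}. The reader who only wants to see a counterexample can go directly to \S\ref{section:conic}.

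To prove \eqref{D2}, we make $f$ saturated by a Kummer cover and a log blowup of the base. The main point is that the Hodge bundles are then trivial on the whole blowup, which is usually not reduced. We prove this by comparing the Hodge and conjugate filtrations modulo $p$, a method due to Katz \cite{K1}, \cite{K2}. For the converse, we turn a nonzero class in $\Tor_2$ into a nilpotent function with nonzero differential on a toric family over $Y$.

\section{Proofs} \label{section:proofs}

It is clear that \eqref{D2} implies \eqref{D3}. The other two implications are proved in \S\ref{section:sufficiency} and \S\ref{section:necessity}.

\subsection{Conventions and quoted results} \label{section:definitions}

Our references for log geometry are \cite{KK} and \cite{O}. Log structures are taken in the \'etale topology, and fibered products are taken among fine saturated log schemes. When one of the two maps is strict, the underlying scheme of the product is the ordinary fibered product. Toric varieties are normal and carry their toric log structures. A dominant toric morphism is log smooth, since we are in characteristic zero. A \emph{graded} $A_Q$-module is one graded by $Q^\gp$.

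A chart as in the Definition is called \emph{neat}. Suppose that $Y$ is strictly local, with neat chart $Q$, so that we have a strict map $Y \to S_Q$. Put $N := \Hom(Q^\gp,\ZZ)$ and let $\sigma \subset N \otimes \mathbb{R}$ be the cone dual to $Q$. For a subdivision $\Sigma$ of $\sigma$ and an integer $n \geq 1$, let $S_{\Sigma,n}$ be the toric variety with fan $\Sigma$ and character lattice $\frac1n Q^\gp$. We use three known results.

\begin{enumerate}[label=R\arabic*., ref=R\arabic*]
\item \label{R1} (\cite[7.2]{IKN}) Let $g : X \to T$ be proper, log smooth and exact, where $T$ is over $\QQ$ and $\ov{\M}_T$ has free stalks. Then the sheaves $R^jg_*\Omega^i_{X/T}$ are locally free, and the spectral sequence \eqref{ss} of $g$ degenerates at $E_1$. We only use this for saturated $g$.

\item \label{R2} (\cite[Appendix A]{IKN}; see also \cite{FK}, \cite{T}, \cite[I.4.9]{O}) Let $Y$ be strictly local as above, and let $f : X \to Y$ be log smooth and of finite type. Then there are a projective subdivision $\Sigma$ and an integer $n$ such that the base change of $f$ along $S_{\Sigma,n} \to S_Q$ is saturated. Saturated morphisms are stable under base change, so we may take $\Sigma$ smooth.

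\item \label{R3} Let $g : X \to T$ be proper, log smooth and saturated, with $T$ over $\FF_p$. Assume that the sheaves $E^{ij} = R^jg_*\Omega^i_{X/T}$ are locally free and that \eqref{ss} degenerates for $g$. Then $H = R^mg_*\Omega^\bullet_{X/T}$ has a filtration by subbundles
$$0 = C_{-1} \subset C_0 \subset \cdots \subset C_m = H, \qquad C_i/C_{i-1} \cong \Fr^*E^{i,m-i},$$
where $\Fr$ is the absolute Frobenius of $T$. The log Gauss--Manin connection preserves this filtration, and the sections $\Fr^*e$ of its graded pieces are horizontal.\footnote{This is the conjugate filtration. A saturated morphism is of Cartier type \cite{T}, so the Cartier isomorphism \cite[4.12(1)]{KK} identifies the $E_2$ terms of the conjugate spectral sequence with the $\Fr^*E^{ij}$. That sequence degenerates by a count of lengths, as in \cite[2.3.2]{K2}. Horizontality holds, as in \cite{K1}, because the forms $h^p \dlog m_1 \wedge \cdots \wedge \dlog m_i$ are closed as absolute forms.}
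\end{enumerate}

\subsection{Graded modules} \label{section:graded}

Two neat charts at $y$ differ by a homomorphism $Q^\gp \to \O_{Y,y}^*$. Rescaling homogeneous bases in a graded free resolution of $\QQ$ by this homomorphism identifies the two resulting Tor groups. So the Definition is independent of the chart. The next lemma is the analogue for $\Tor_2$ of the graded flatness criterion of \cite{G}.

\begin{lem} \label{lem:graded}
Let $Q$ be any fine saturated chart for $Y$ near $y$. Then $Y$ has log Tor-dimension at most one at $y$ iff $\Tor_i^{A_Q}(\O_{Y,y},G) = 0$ for all $i \geq 2$ and all graded $A_Q$-modules $G$. In that case $\Tor_i^{A_Q}(\O_{Y,y},G) = 0$ for all $i \geq 1$ and all graded submodules $G \subset A_{Q^\gp}$.
\end{lem}

\begin{proof}
Let $F$ be the face of $Q$ mapping to units at $y$. The localization $Q_F$ is isomorphic to $\ov{\M}_{Y,y} \oplus F^\gp$. The graded $A_{Q_F}$-modules are exactly those obtained from graded $A_{\ov{\M}_{Y,y}}$-modules by the flat extension $\otimes_\QQ A_{F^\gp}$. We may therefore assume that the chart is neat, and then the ``if'' part is clear.

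Write $T_i(G) := \Tor_i^{A_Q}(\O_{Y,y},G)$ and assume $T_2(\QQ) = 0$. A finitely generated graded module has a finite filtration whose quotients are shifts of modules $A_Q/\p$, with $\p$ a monomial prime containing its annihilator. We prove $T_2(A_Q/\p) = 0$ by descending induction on $\p$. The maximal case is the hypothesis. Otherwise choose a monomial $q \neq 1$ outside $\p$. By induction $T_2(A_Q/(\p,q)) = 0$, so $q$ acts surjectively on the finite $\O_{Y,y}$-module $T_2(A_Q/\p)$. This module is then zero by Nakayama's Lemma.

Taking direct limits, we see that $T_2$ vanishes on all graded modules. Taking graded syzygies, we see that $T_i$ does too, for $i \geq 2$. Finally, $A_{Q^\gp}$ is flat over $A_Q$, so $T_i(G) = T_{i+1}(A_{Q^\gp}/G)$ for $G \subset A_{Q^\gp}$ and $i \geq 1$.
\end{proof}

In particular, a strictly local $Y$ satisfies \eqref{D1} as soon as the condition holds at its closed point. The second part of the next lemma is well known for log regular schemes; see \cite{MW} for related statements.

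\begin{lem} \label{lem:blowup}
Suppose that $Y$ satisfies \eqref{D1}.
\begin{enumerate}
\item If $X \to Y$ is log smooth, then $X$ satisfies \eqref{D1}.
\item If $b : Y' \to Y$ is a log blowup, then $\O_Y \to Rb_*\O_{Y'}$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are local, so we may take a sharp chart $Q$ for $Y$.

(1) By \cite[3.5]{KK}, $X$ is locally strict and \'etale over $Y \times_{S_Q} S_P$ for an injective map $Q \to P$. Decomposing by cosets of $Q^\gp$ in $P^\gp$ writes every graded $A_P$-module as a direct sum of graded $A_Q$-modules. For $A_P$ itself, the summands embed in $A_{Q^\gp}$. By Lemma~\ref{lem:graded}, $\O_Y$ and $A_P$ are therefore Tor-independent over $A_Q$. Hence, for a graded $A_P$-module $G$ and $i \geq 2$,
$$\Tor_i^{A_P}(\O_Y \otimes_{A_Q} A_P, G) = \Tor_i^{A_Q}(\O_Y,G) = 0.$$
Now apply Lemma~\ref{lem:graded} to $X$.

(2) Locally $Y' = Y \times_{S_Q} S_{\Sigma,1}$ for a subdivision $\Sigma$. The \v{C}ech complex of the structure sheaf for the toric affine cover of $S_{\Sigma,1}$ is a finite right resolution of $A_Q$ \cite[\S 3.5]{Fu}. Its terms are sums of graded submodules of $A_{Q^\gp}$. By Lemma~\ref{lem:graded}, it remains a resolution after tensoring with $\O_Y$.
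\end{proof}

\subsection{Proof that \eqref{D1} implies \eqref{D2}} \label{section:sufficiency}

By flat base change we may assume that $Y = U$ is strictly local, with neat chart $Q$. We will prove the last assertion of the Criterion at the same time. There are five steps.

\medskip
\noindent {\bf Step 1.} We reduce to the triviality of certain vector bundles. Choose $\Sigma$ smooth and $n$ as in \eqref{R2}. Put $Y_n := Y \times_{S_Q} S_{\frac1n Q}$ and $X_n := X \times_Y Y_n$. The log scheme $Y_n$ is strictly local, with neat chart $\frac1n Q$, and it satisfies \eqref{D1} by Lemma~\ref{lem:blowup}.

The finite group dual to $\frac1n Q^\gp/Q^\gp$ acts on $X_n$ over $X$, and the sheaf of invariant functions is $\O_X$. Indeed, in a chart $Q \to P$ the invariant monomials are the elements of $P^\gp$ having a positive multiple in $P$, and $P$ is saturated. The sheaf $\Omega^i_{X_n/Y_n}$ is the pullback of $\Omega^i_{X/Y}$. So the de Rham complex of $X/Y$ is a filtered direct summand of the direct image of that of $X_n/Y_n$. It therefore suffices to treat $X_n \to Y_n$, and from now on we assume $n = 1$.

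Put $Y' := Y \times_{S_Q} S_{\Sigma,1}$ and $X' := X \times_Y Y'$, with projections $b : Y' \to Y$ and $g : X' \to Y'$. Both $b$ and $X' \to X$ are log blowups, and $\Omega^i_{X'/Y'}$ is the pullback of the vector bundle $\Omega^i_{X/Y}$. Lemma~\ref{lem:blowup}, applied to $Y$ and to $X$, gives $Rb_*\O_{Y'} = \O_Y$ and
\begin{equation} \label{leray}
Rf_*\Omega^i_{X/Y} = Rb_*Rg_*\Omega^i_{X'/Y'}, \qquad Rf_*\Omega^{\geq i}_{X/Y} = Rb_*Rg_*\Omega^{\geq i}_{X'/Y'}.
\end{equation}
The morphism $g$ is saturated and $\ov{\M}_{Y'}$ has free stalks, so \eqref{R1} applies. Fix $m$, and put
$$H := R^mg_*\Omega^\bullet_{X'/Y'}, \qquad F^i := R^mg_*\Omega^{\geq i}_{X'/Y'}, \qquad E^i := R^{m-i}g_*\Omega^i_{X'/Y'}.$$
Then the $F^i$ are subbundles of $H$, with $F^i/F^{i+1} = E^i$. Since $g$ is flat \cite[4.5]{KK} and all its Hodge sheaves are locally free, these bundles commute with every strict base change.

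We will show that, for every $m$, the $F^i$ and $E^i$ are \emph{trivial} vector bundles on $Y'$. They then have no higher direct images under $b$. By \eqref{leray}, the sheaf $R^{m-i}f_*\Omega^i_{X/Y} = b_*E^i$ is free, and $R^mf_*\Omega^{\geq i}_{X/Y} = b_*F^i$ injects into $R^mf_*\Omega^\bullet_{X/Y} = b_*H$. This injectivity, for all $i$ and $m$, is the degeneration of \eqref{ss}.

\medskip
\noindent {\bf Step 2.} We set up the reduction modulo $p$. Choose a coefficient field $k$ in the completion of $\O_{Y,y}$, where $y$ is the closed point. Let $Y'_\nu \subset Y'$ be the closed subscheme defined by $\m_y^{\nu+1}$; it is proper over $k$. Let $Z$ be the reduced closed fiber of $b$. It is the union of the orbit closures $V(\tau) \subset S_{\Sigma,1} \otimes k$, where $\tau$ runs over the cones of $\Sigma$ meeting the interior of $\sigma$. We call these cones \emph{interior}. For interior $\tau$, the toric variety $V(\tau)$ is smooth and projective. All these subschemes carry the log structure induced from $Y'$.

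Each argument below involves only finitely many of these schemes. Together with the restrictions of $g$ to them, and any trivializations already constructed, they are defined over a finitely generated subring $\Lambda \subset k$. After localizing $\Lambda$, we may assume that the models are flat over $\Lambda$, that the models of $g$ are proper, log smooth and saturated, and that the conclusions of \eqref{R1} hold for them. We may also assume that the finitely many coherent cohomology groups under consideration are free over $\Lambda$ and commute with base change. By ``modulo $p$'' we mean over a closed point of $\Spec \Lambda$ of residue characteristic $p$. We can take $p$ as large as we like, and \eqref{R3} applies modulo $p$.

\medskip
\noindent {\bf Step 3.} We show that $H$ is trivial on $V := V(\tau)$ for each interior $\tau$, and that the $F^i|_V$ are constant subbundles.

Since $V$ is cut out by monomials, its sheaf of absolute log differentials over $k$ is $\O_V \otimes Q^\gp$. So the Gauss--Manin connection consists of commuting operators $\nabla_v$ on $H|_V$, one for each $v \in N$. They are compatible with restriction to smaller orbit closures. The operator $\nabla_v$ satisfies the Leibniz rule for the vector field on $V$ generated by the one-parameter subgroup $v$.

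If $v$ lies in the span of $\tau$, then this vector field is zero and $\nabla_v$ is $\O_V$-linear. By \eqref{R3} it kills the graded pieces $C_i/C_{i-1}$ modulo $p$. Thus $\nabla_v^{m+1}$ vanishes over every closed point of $\Spec \Lambda$, and so $\nabla_v$ is nilpotent.

Choose a complement $N'$ in $N$ to the lattice spanned by $\tau$. The $\nabla_v$ with $v \in N'$ form an integrable connection on $H|_V$ with logarithmic poles along the toric boundary of $V$. Its residue along a boundary divisor $V(\tau')$ is the restriction of $\nabla_v$ to $V(\tau')$ for some $v$ in the span of $\tau'$. The residues are therefore nilpotent. To see that $H|_V$ is trivial, we may descend these data to a finitely generated field and extend scalars to $\CC$. Then $H|_V$ is the canonical extension \cite[II.5.2]{D2} of a local system on a torus, given by commuting unipotent matrices. This extension is the trivial bundle, with a connection having constant coefficients.

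The line bundle $L_i := \det (H/F^{i+1})|_V$ is now the pullback of the Pl\"ucker bundle under a map from $V$ to a Grassmannian. Modulo $p$, \eqref{R3} gives $\det C_i \cong L_i^{p}$. Since $C_i$ is a subbundle of a trivial bundle, $L_i^{-p}$ is globally generated modulo $p$. So is $L_i$. Hence $L_i$ has degree zero with respect to an ample class modulo $p$, and therefore also over $k$. It follows that the map to the Grassmannian is constant.

\medskip
\noindent {\bf Step 4.} We show that the same holds on $Z$. A nonempty intersection of the varieties $V(\tau)$ is again one of them, and by Step~3 the restriction maps between the spaces $H^0(V(\tau),H)$ are isomorphisms. These spaces thus form a local system on the nerve of the cover $\{V(\tau)\}$ of $Z$.

This nerve is also the nerve of the cover of the interior of $\sigma$ by the open stars of the interior cones. A nonempty intersection of open stars is an open star, hence is contractible. So the nerve is contractible and the local system is constant. Compatible sections on the $V(\tau)$ glue, because $Z$ is locally a reduced union of coordinate subspaces. We conclude that $H|_Z$ is trivial and that $H^0(Z,\O_Z) = k$. By Step~3 the $F^i|_Z$ are constant subbundles, so the $E^i|_Z$ are trivial as well.

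\medskip
\noindent {\bf Step 5.} We pass from $Z$ to $Y'$. We claim that
\begin{equation} \label{restriction}
H^0(Y'_\nu,H) \to H^0(Z,H)
\end{equation}
is surjective for every $\nu$. The groups $H^1(Y'_\nu,\O)$ have finite length. By the Theorem on Formal Functions their inverse limit is the completion of $H^1(Y',\O) = 0$. We can therefore choose $\nu = \nu_m < \nu_{m-1} < \cdots < \nu_0$ such that all the maps
\begin{equation} \label{zeromaps}
H^1(Y'_{\nu_{i-1}},\O) \to H^1(Y'_{\nu_i},\O)
\end{equation}
are zero. They are then also zero modulo $p$.

Take $p$ so large that the $p$th power of the ideal of $Z$ in $Y'_{\nu_0}$ is zero, and work modulo $p$. The Frobenius of $Y'_{\nu_0}$ factors through $Z$, so by Step~4 every $\Fr^*E^i$ is trivial on $Y'_{\nu_0}$. In particular $C_0$ is trivial there. Suppose that $C_{i-1}$ is trivial on $Y'_{\nu_{i-1}}$. Then the class of the extension
$$0 \to C_{i-1} \to C_i \to \Fr^*E^i \to 0$$
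is a matrix with entries in $H^1(Y'_{\nu_{i-1}},\O)$. It is killed by \eqref{zeromaps}, so $C_i$ is trivial on $Y'_{\nu_i}$. By induction $H = C_m$ is trivial on $Y'_\nu$ modulo $p$. Hence \eqref{restriction} is surjective modulo $p$. A map of finite free $\Lambda$-modules which is surjective at a closed point is surjective at the generic point, so the claim follows.

The groups $H^0(Y'_\nu,H)$ have finite length, so surjectivity passes to the inverse limit. By Formal Functions, $H^0(Y',H) \to H^0(Z,H)$ is surjective. Let $r_i$ be the rank of $F^i$. Choose a basis of $H^0(Z,H)$ whose first $r_i$ members span $F^i|_Z$ for each $i$, and lift it to $Y'$.

A map of vector bundles on $Y'$ is an isomorphism if it is so along $Z$, because $Z$ contains all closed points of $Y'$. So the lifted basis identifies $H$ with $\O^{r_0}$. For the same reason the projection $F^i \to \O^{r_i}$ to the first $r_i$ coordinates is an isomorphism. So is the composite
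$$\O^{r_i - r_{i+1}} \subset \O^{r_i} \cong F^i \to E^i,$$
where the first map includes the last coordinates. Thus the $F^i$ and $E^i$ are trivial, as required in Step~1. \qed

\subsection{A function which is not closed} \label{section:function}

In this subsection and the next, $Y$ is strictly local, with neat chart $Q$. For a toric variety $W$ with a toric morphism to $S_Q$, we write $W_Y := W \times_{S_Q} Y$.

\begin{lem} \label{lem:function}
Let $W = \AA^r \times \GG_m^s$, with coordinates $t_1,\dots,t_r$ on the first factor, and let $W \to S_Q$ be a dominant toric morphism. Suppose that a nonzero function on $W_Y$ is killed by two of the $t_i$. Then there is a dominant projective toric morphism $\mathcal{X} \to S_Q$ such that $X := \mathcal{X}_Y$ has a global function whose differential in $\Omega^1_{X/Y}$ is nonzero.
\end{lem}

\begin{proof}
Say the function is killed by $t_1$ and $t_2$. Embed $W$ as an open toric subvariety of a smooth toric variety $\ov{W}$ which is projective over $S_Q$. (Take the closure of a monomial embedding in $S_Q \times \PP^l$, normalize, and resolve torically away from $W$.) Let $D_1$, $D_2$ be the closures of $\{t_1 = 0\}$ and $\{t_2 = 0\}$. On $\ov{W}_Y$, the annihilator of the ideal of $D_1 \cap D_2$ is a nonzero coherent sheaf. So, for a sufficiently ample equivariant line bundle $L$ on $\ov{W}$, there is a nonzero section $a \in H^0(\ov{W}_Y,L)$ which is killed by that ideal.

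Consider the fine saturated monoid
$$P := \{ (i,j,l) \in \ZZ^3 : l \geq 0, \ 3i+2l \geq 0, \ 3j+2l \geq 0, \ i+j+l \geq 0 \}.$$
Its elements with $l = 0$, and those with $l = 1$, are exactly the ones with $i,j \geq 0$. Define a graded algebra $\R = \bigoplus_{l \geq 0} \R_l z^l$ on $\ov{W}$ by
$$\R_l := L^{l} \otimes \sum_{(i,j,l) \in P} \O(-iD_1 - jD_2),$$
the sum being taken inside the rational functions. Then $\R_0 = \O$ and $\R_1 = L$. On each toric affine chart, $\R$ is the algebra of a fine saturated monoid. Put $\mathcal{X} := \Proj_{\ov{W}} \R[w]$, with $w$ of degree one. This is a toric variety, projective over $\ov{W}$, and it contains $\mathcal{X}^+ := \Spec_{\ov{W}} \R$ as the open set $w \neq 0$. The vertex section $\{\R_{>0} = 0\} \subset \mathcal{X}^+$ is closed in $\mathcal{X}$.

Since $\R_1 = L$, the expression $az$ is a nonzero function on $\mathcal{X}^+_Y$. We claim that it is supported on the vertex section. It vanishes away from $D_1 \cap D_2$, so we may work over a toric chart meeting $D_1 \cap D_2$. Trivialize $L$ there, and write $t_1$, $t_2$ for the equations of $D_1$, $D_2$. The extremal rays of $P$ correspond to $t_1$, $t_2$ and
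$$g_1 := t_1^{-2}t_2^{-1}z^3, \qquad g_2 := t_1^{-1}t_2^{-2}z^3.$$
So the vertex section is the set $\{g_1 = g_2 = 0\}$. The monomial $h := t_1^{-2}t_2^{-2}z^4$ lies in $\R$, and
\begin{equation} \label{relations}
zg_1 = t_2h, \qquad zg_2 = t_1h.
\end{equation}
Hence $az$ is killed by $g_1$ and $g_2$, which proves the claim.

It follows that $az$ extends by zero to a global function on $X$. The action of $\GG_m$ which scales $z$ gives a log derivation of $X$ over $Y$, and this derivation takes $az$ to $az \neq 0$. So $d(az) \neq 0$.
\end{proof}

\subsection{Proof that \eqref{D3} implies \eqref{D1}} \label{section:necessity}

Let $Y$ be the strict localization, at a geometric point $y$, of a log scheme satisfying \eqref{D3}. We may assume $Q \neq 0$. The families of Lemma~\ref{lem:function} are pulled back from $S_Q$, so they are defined over any \'etale neighborhood of $y$ on which the chart is defined. By \eqref{D3} and flat base change we obtain:

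\begin{itemize}
\item[$(*)$] For every dominant toric morphism $W = \AA^r \times \GG_m^s \to S_Q$, no nonzero function on $W_Y$ is killed by two of the coordinates $t_1,\dots,t_r$.
\end{itemize}

\medskip
\noindent {\bf Step 1.} For every such $W$, with $M := H^0(W_Y,\O)$, we show that the Koszul homology $H_2(t_1,\dots,t_r;M)$ is zero. We use induction on $r$; the case $r \leq 1$ is trivial.

By McCoy's theorem, a zero divisor in $M[u]$ is killed by a nonzero element of $M$. So, by $(*)$, the element $t_r - ut_1$ is not a zero divisor in $M[u]$, nor in $M[u^{\pm 1}]$. The quotient $M' := M[u^{\pm 1}]/(t_r - ut_1)$ is the ring of functions on $W'_Y$, where $W' = \AA^{r-1} \times \GG_m^{s+1}$ maps to $W$ by the birational toric morphism $t_r = ut_1$. Hence
\begin{align*}
H_2(t_1,\dots,t_r;M)[u^{\pm 1}] & \cong H_2(t_1,\dots,t_{r-1},t_r - ut_1; M[u^{\pm 1}]) \\
& \cong H_2(t_1,\dots,t_{r-1};M'),
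\end{align*}
and the last group is zero by induction.

\medskip
\noindent {\bf Step 2.} We descend from the Cox ring of $S_Q$. The primitive generators of the rays of $\sigma$ define an embedding $Q \subset \NN^r$ with $Q = \NN^r \cap Q^\gp$. Put $A := A_Q$ and $B := \QQ[t_1,\dots,t_r]$. Grade $B$ by the group $\ZZ^r/Q^\gp$, so that its degree zero part is $A$. Put $\n := (t_1,\dots,t_r)$. The degree zero part $\m$ of $\n$ is the ideal of $A$ generated by $Q \setminus \{0\}$. A subscript $B$ will denote $\otimes_A B$.

Let $M$ now be the completion of $\O_{Y,y}$. Step~1 for $W = \Spec B$, together with flatness of completion, gives
\begin{equation} \label{torB}
\Tor_2^B(M_B,B/\n) = 0.
\end{equation}
Choose a coefficient field $k \subset M$ and write $M$ as a quotient of the $A$-algebra $R := k[[Q]][[x_1,\dots,x_e]]$. This is a noetherian local ring, flat over $A$. Choose a presentation $F \to R \to M \to 0$ with $F$ finite and free over $R$. Put
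$$K := \Ker(F \to R), \qquad K' := \Ker(F_B \to R_B).$$
Then $K'$ is a finitely generated graded $R_B$-module with degree zero part $K$. Since $F_B$ and $R_B$ are flat over $B$, \eqref{torB} says that
\begin{equation} \label{injective}
K'/\n K' \to F_B/\n F_B = F/\m F
\end{equation}
is injective. The target lies in degree zero, so $K' = BK + \n K'$.

The module $C := K'/BK$ thus satisfies $C = \n C$, so it is killed by $1 - c$ for some $c \in \n R_B$. The annihilator of $C$ is a graded ideal, so it contains the degree zero part of $1 - c$. That element lies in $1 + \m R$ and is a unit. Hence $K' = BK$, and the degree zero part of $\n K'$ is $\m K$.

In degree zero, \eqref{injective} now says that $K/\m K \to F/\m F$ is injective. Its kernel is $\Tor_2^A(M,\QQ)$. Completion is faithfully flat, so $\Tor_2^A(\O_{Y,y},\QQ) = 0$. \qed

\section{Examples} \label{section:examples}

\subsection{A log blowup of a nodal conic} \label{section:conic}

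The families of Lemma~\ref{lem:function} have horizontal boundary. Here is a variant which has none.

Let $Y$ be the origin of $\AA^2 = \Spec \QQ[t_1,t_2]$, with the induced log structure. Let $C \to Y$ be the restriction to $Y$ of the family of plane conics $zz' = t_1t_2w^2$, with its usual log structure. It is proper, log smooth, saturated and vertical, so \eqref{ss} degenerates for $C$. We work in the affine chart $w = 1$ around the node. Let $X \to C$ be the log blowup along the ideal given there by
$$(z^3,\, t_1^2t_2) \cdot (z^3,\, t_1t_2^2).$$
On the punctured branch $z \neq 0$ this is the unit ideal, and on the punctured branch $z' \neq 0$ it is generated by $t_1^3t_2^3$. So it extends to a coherent sheaf of ideals of $\M_C$ which is principal away from the node.

One affine chart of $X$ is $\Spec \QQ[P']/(t_1,t_2)$, where $P'$ is the saturation, in the group generated by $t_1,t_2,z$, of the monoid generated by
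$$t_1, \quad t_2, \quad z' = t_1t_2z^{-1}, \quad g_1 = t_1^{-2}t_2^{-1}z^3, \quad g_2 = t_1^{-1}t_2^{-2}z^3.$$
The weight with values $(3,0,2)$ on $(t_1,t_2,z)$ is nonnegative on $P'$ and negative on $z/t_1$. So $z/t_1 \notin P'$, and by symmetry $z/t_2 \notin P'$. Thus $z$ is a nonzero function on this chart.

The monomial $h = t_1^{-2}t_2^{-2}z^4$ lies in $P'$, because $h^3 = g_1^2g_2^2$. By \eqref{relations} and the equation $zz' = t_1t_2$, the function $z$ is killed by all five generators. It is therefore supported at one closed point of the chart, and it extends by zero to $X$. Its differential is $z \dlog z$, which is nonzero because $\dlog z$ is a basis of $\Omega^1_{X/Y}$ there. So \eqref{ss} does not degenerate for the proper, log smooth, vertical morphism $X \to Y$.

\subsection{Bases satisfying the criterion} \label{section:good}

If $\ov{\M}_{Y,y}$ has rank at most one, then $A_Q$ has global dimension at most one, and the condition at $y$ is automatic. By Lemma~\ref{lem:blowup}, every log scheme which is log smooth over a base of rank at most one satisfies \eqref{D1}. This includes the special fiber of a semistable family and all its infinitesimal neighborhoods, although these have points of large rank.

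The local rings of a log regular scheme are flat over $A_Q$ for neat charts $Q$. So log regular schemes satisfy \eqref{D1}, and so does every effective Cartier divisor in one, with the induced log structure. The divisor need not be reduced, or defined by a monomial.

\subsection{Bases failing the criterion} \label{section:bad}

Let $Q$ be sharp and let $Y \subset S_Q$ be a strict closed subscheme containing the torus fixed point. The condition at that point says that the local ring of $Y$ has projective dimension at most one over that of $S_Q$. This means that $Y$ is locally defined by one equation. So the condition fails for a line through the vertex of a quadric cone. It also fails for the fixed point itself when $Q$ has rank at least two, and hence for every log point of such a rank.

Suppose instead that $\ov{\M}_{Y,y} = \NN^r$, as in \eqref{R1}, with generators mapping to $t_1,\dots,t_r \in \O_{Y,y}$. The Tor groups are then Koszul homology groups. By Lemma~\ref{lem:graded} and the depth sensitivity of the Koszul complex, the condition at $y$ reads
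$$\operatorname{depth}_{(t_1,\dots,t_r)} \O_{Y,y} \geq r-1.$$
For example, give the diagonal line in $\AA^r$ the induced log structure. Over this smooth curve, \eqref{ss} degenerates for all proper log smooth morphisms if $r \leq 2$, but not if $r \geq 3$.

\end{document}
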